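\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\ol}{\overline}
\newcommand{\br}[2]{\llbracket #1, #2 \rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\hol}{\mathfrak{hol}}

\begin{document}

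\title{Refined Hodge decomposition and sharp vanishing \\ for nearly K\"ahler manifolds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We refine the Hodge decomposition of a compact nearly K\"ahler $2n$-manifold, due to Albanese, Karigiannis, Mart\'in-Merch\'an, and Milivojevi\'c, to a decomposition under the holonomy group of the canonical Hermitian connection. We deduce, without using Nagy's classification, that $h^{p,q}=0$ unless $3|p-q|+|n-p-q|\le n+2\nu$, where $\nu$ is the complex dimension of the local K\"ahler factor. This extends Verbitsky's $6$-dimensional vanishing theorem to all dimensions. For twistor spaces over positive quaternionic-K\"ahler manifolds the same method gives $h^{p,q}=0$ for all $p\neq q$. Using the classification, we then compute all the Hodge numbers with $p\ne q$ in the simply connected case with $\nu=0$, and find exactly which bidegrees can occur in each dimension.
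\end{abstract}

\tableofcontents

%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%

An almost Hermitian manifold $(M^{2n},g,J)$ is nearly K\"ahler if its Levi-Civita connection satisfies $(\nabla^g_XJ)X=0$. Such a manifold has a canonical Hermitian connection with parallel skew-symmetric torsion. Locally it is the product of a K\"ahler manifold, whose complex dimension we denote by $\nu$, and a factor on which the torsion is nondegenerate. By work of Nagy~\cite{Nagy2} and Butruille~\cite{Butruille}, the complete simply connected examples with $\nu=0$ are products of $6$-manifolds, twistor spaces over positive quaternionic-K\"ahler manifolds, and $3$-symmetric spaces.

Suppose that $M$ is compact, and let $h^{p,q}$ be the dimension of the space $\cH^{p,q}$ of $\Delta_d$-harmonic $(p,q)$-forms. For $n=3$ and $\nu=0$, Verbitsky~\cite[Theorem 6.2]{Verbitsky} proved two things: the cohomology is the direct sum of the $\cH^{p,q}$, and $h^{p,q}=0$ unless $p=q$ or $\{p,q\}=\{1,2\}$. Albanese, Karigiannis, Mart\'in-Merch\'an, and Milivojevi\'c~\cite[Theorem 5.1]{AKMM} extended the first statement to all dimensions. They left the extension of the second one open, and in~\cite[Section 6]{AKMM} they raised the problem of proving a vanishing theorem on twistor spaces by nearly K\"ahler Hodge theory.

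In this paper we strengthen their decomposition and use it to solve both problems. We show that the harmonic forms are the sections of an explicit parallel subbundle which are killed by an operator commuting with \emph{every} parallel endomorphism of the exterior algebra. They therefore decompose under the canonical holonomy group (Theorem~\ref{thm:hodge}), as in Chern's theorem~\cite{Chern} for torsion-free structures. Our main result (Theorem~\ref{thm:vanishing}) is that on every compact nearly K\"ahler manifold
\begin{equation}\label{eq:main}
h^{p,q}\neq0\quad\Longrightarrow\quad 3|p-q|+|n-p-q|\le n+2\nu .
\end{equation}
For $\nu=0$ this leaves a rhombus one third as wide as the Hodge diamond, and when also $n=3$ it is precisely Verbitsky's vanishing theorem. Moreover, $h^{p,q}=0$ for all $p\neq q$ on twistor spaces, and on every locally irreducible non-K\"ahler example whose restricted canonical holonomy is reducible on $T^{1,0}M$. None of this uses the classification.

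With the classification we can say more. We compute the Hodge numbers off the diagonal (Theorem~\ref{thm:list}), and we determine all $(n,p,q)$ for which $h^{p,q}$ can be nonzero when $\nu=0$ (Theorem~\ref{thm:sharp}). In particular, every bidegree allowed by~\eqref{eq:main} with $n-3|p-q|\notin\{1,2,4\}$ does occur.

The operator mentioned above is the Hermitian, or standard, Laplacian of Moroianu--Semmelmann~\cite{MS} and Semmelmann--Weingart~\cite{SW}. It is shown in~\cite[Proposition 4.1]{SW} to commute with $d$ on nearly K\"ahler $6$-manifolds. We identify it with $\Delta_\del+\Delta_{\delbar}$ in all dimensions, which allows us to combine it with the identities of~\cite{AKMM}. The splitting of the torsion and the foliation that we use when the holonomy is reducible go back to Nagy~\cite[Sections 3--4]{Nagy2}. We prove the versions that we need.

Section~\ref{sec:prelim} collects background material, and Section~\ref{sec:laplacian} treats the standard Laplacian. The refined decomposition is proved in Section~\ref{sec:hodge} and the vanishing theorem in Section~\ref{sec:vanishing}. The classification enters only in Section~\ref{sec:numbers}, where the remaining Hodge numbers are computed. Section~\ref{sec:conclusion} contains a summary and some questions.

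%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%

Throughout, $(M^{2n},g,J)$ is a connected nearly K\"ahler manifold, and forms are complex-valued.

\subsection{Operators on forms}

We write $\br{P}{Q}$ for the graded commutator and $\Delta_P=\br{P^*}{P}$. We have $d=\mu+\del+\delbar+\mubar$, with components of bidegrees $(2,-1)$, $(1,0)$, $(0,1)$, and $(-1,2)$. The following identities are proved in~\cite[Propositions 4.2 and 4.3]{AKMM}:
\begin{equation}\label{eq:AKMM}
\br{\mu^*}{\mubar}=\br{\mubar^*}{\mu}=\br{\del^*}{\mubar}=0,\qquad \Delta_\del-\Delta_{\delbar}=-2(\Delta_\mu-\Delta_{\mubar}).
\end{equation}

\subsection{The canonical connection}

The canonical connection $\nabla_X=\nabla^g_X+\frac12(\nabla^g_XJ)J$ preserves $g$ and $J$. From now on, ``parallel'' and ``holonomy'' refer to $\nabla$. Its torsion $T(X,Y)=(\nabla^g_XJ)JY$ is parallel, and $g(T(X,Y),Z)$ is a $3$-form, also denoted by $T$, which equals $\psi+\ol\psi$ for a $(3,0)$-form $\psi$. (See~\cite[Section 2]{Nagy2}.) As for any connection with parallel skew-symmetric torsion~\cite{CMS}, the curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ satisfies
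\begin{equation}\label{eq:curv}
g(R(X,Y)Z,W)=g(R(Z,W)X,Y),\qquad \sum_{\rm cyclic}R(X,Y)Z=\sum_{\rm cyclic}T(T(X,Y),Z).
\end{equation}
We denote by $\Hol\subseteq\mathrm U(n)$ the holonomy group at a point, and by $\hol$ its Lie algebra.

In a local orthonormal frame $(e_i)$ we have $d=\sum e^i\wedge\nabla_{e_i}+\sum(\iota(e_k)T)\wedge\iota(e_k)$. Comparing bidegrees gives
\begin{equation}\label{eq:d}
\del+\delbar=\sum_i e^i\wedge\nabla_{e_i},\qquad \mu+\mubar=\sum_k(\iota(e_k)T)\wedge\iota(e_k),\qquad \delta:=\del^*+\delbar^*=-\sum_j\iota(e_j)\nabla_{e_j}.
\end{equation}
The last formula holds because $\nabla$ and $\nabla^g$ define the same divergence on vector fields. In particular, $\mu$ and $\mubar$ are parallel bundle maps.

Let $(u_j)$ be a local unitary frame of $T^{1,0}M$ for $\langle X,Y\rangle=g(X,\ol Y)$, with dual coframe $(\theta^j)$. Let $\eps_j$ and $\bar\eps_j$ be exterior multiplication by $\theta^j$ and $\ol{\theta^j}$. Their adjoints are $\iota_j=\iota(u_j)$ and $\bar\iota_j=\iota(\bar u_j)$. With $\psi_{jkl}=\psi(u_j,u_k,u_l)$, equation~\eqref{eq:d} gives
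\begin{equation}\label{eq:frame}
\delbar=\sum_j\bar\eps_j\nabla_{\bar u_j},\qquad \delbar^*=-\sum_j\bar\iota_j\nabla_{u_j},\qquad \mubar=\sum_lA_l\iota_l,\quad\text{where } A_l=\frac12\sum_{j,k}\ol{\psi_{ljk}}\,\bar\eps_j\bar\eps_k.
\end{equation}

\begin{defn}
The \emph{nullity} $\nu$ of $M$ is the complex rank of the parallel $J$-invariant distribution $\ker T=\{X:\nabla^g_XJ=0\}$. We call $M$ \emph{nondegenerate} if $\nu=0$.
\end{defn}

We avoid the word ``strict'', which means $\nu=0$ in~\cite{Nagy1,Nagy2} and $\nu<n$ in~\cite{AKMM}.

\begin{prop}[{\cite[Theorem 1.1 and Proposition 2.1]{Nagy1}}]\label{prop:cover}
The universal cover of a complete nearly K\"ahler manifold is a product $M_0\times N$, where $M_0$ is K\"ahler of complex dimension $\nu$ and $N$ is compact, nearly K\"ahler, and nondegenerate.
\end{prop}

\subsection{The holonomy representation}

Let $M$ be compact, simply connected, and nondegenerate. Choose an orthogonal decomposition $T^{1,0}M=\bigoplus_aV_a$ into irreducible parallel subbundles. A \emph{triple} is an unordered list $\{a,b,c\}$, with repetitions allowed, such that $\psi(V_a,V_b,V_c)\ne0$.

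\begin{lemma}\label{lem:triples}
The holonomy representations $V_a$ are pairwise non-isomorphic, and each index belongs to exactly one triple.
\end{lemma}
\begin{proof}
Let $X,Y,Z,W$ be of type $(1,0)$. By the pair symmetry in~\eqref{eq:curv} we have $R(X,Z)=0$, and $R(V_a,\ol{V_b})=0$ for $a\neq b$. The Bianchi identity for $X,\ol Y,Z$ thus reads
\begin{equation}\label{eq:bianchi}
\langle R(X,\ol Y)Z,W\rangle-\langle R(Z,\ol Y)X,W\rangle=-\langle T(X,Z),T(Y,W)\rangle.
\end{equation}
Suppose that $V_a\cong V_b$ with $a\ne b$, and let $X\in V_a$. The endomorphism $\xi=R(X,\ol X)\in i\,\hol$ is Hermitian, and~\eqref{eq:bianchi} gives $\langle\xi Z,Z\rangle=-|T(X,Z)|^2$ for $Z\perp V_a$. Since $\xi$ has the same eigenvalues on $V_a$ as on $V_b$, all its eigenvalues $\lambda_j$ on $T^{1,0}M$ are nonpositive. Since $\xi$ annihilates $\psi$, we have $(\lambda_j+\lambda_k+\lambda_l)\psi_{jkl}=0$ in an eigenbasis. Nondegeneracy now forces $\xi=0$. By polarization $R(V_a,\ol{V_a})=0$, so $R(Z,\ol X)=0$ for all $Z$. Then~\eqref{eq:bianchi} with $Y=X$ and $W=Z$ gives $T(X,\cdot)=0$, a contradiction.

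It follows that the invariant subspace $U_{ab}$ spanned by $\ol{T(V_a,V_b)}$ is the sum of those $V_c$ for which $\{a,b,c\}$ is a triple. For $X\in V_a$, $Z\in V_b$, $Y\in V_{a'}$, and $W\in V_{b'}$, the left side of~\eqref{eq:bianchi} vanishes unless $\{a,b\}=\{a',b'\}$. Hence the $U_{ab}$ for distinct unordered pairs are orthogonal, and each $c$ belongs to at most one triple. It belongs to at least one by nondegeneracy.
\end{proof}

We call such an $M$ \emph{elementary} if there is only one triple. In general, grouping the $V_a$ by triples gives a parallel orthogonal splitting of $TM$ for which $T$ is a sum of $3$-forms on the summands. This splitting is also preserved by $\nabla^g=\nabla-\frac12T$. By de Rham's theorem, $M$ is therefore a product of elementary nearly K\"ahler manifolds.

%%%%%%%%%%%%
\section{The standard Laplacian}\label{sec:laplacian}
%%%%%%%%%%%%

By pair symmetry $R\in\mathrm{Sym}^2\hol$, so at each point we can write $R(X,Y)=\sum_s\lambda_s\,g(\xi_sX,Y)\,\xi_s$ with $\xi_s\in\hol$ and $\lambda_s\in\R$. On the bundle associated with a representation $U$ of $\Hol$, the \emph{standard Laplacian}~\cite{MS,SW} is
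$$\square_U=\nabla^*\nabla+\sum_s\lambda_s(\xi_s)_*^2,$$
where $\xi_*$ is the action of $\xi$ on $U$. Parallel bundle maps commute with $\nabla$ and with $\hol$, so they intertwine these operators. We write $\square$ for the standard Laplacian on forms.

\begin{prop}\label{prop:box}
Let $(M,g,J)$ be a nearly K\"ahler manifold. Then
$$\square=\br{d}{\delta}=\Delta_\del+\Delta_{\delbar}.$$
This operator commutes with $\mu,\del,\delbar,\mubar$, with their adjoints, and with every parallel endomorphism of $\Lambda^\bullet T^*_\C M$.
\end{prop}
\begin{proof}
Write $T_{ijk}=T(e_i,e_j,e_k)$. Using~\eqref{eq:d}, the Ricci identity $\nabla^2_{X,Y}-\nabla^2_{Y,X}=R(X,Y)_*-\nabla_{T(X,Y)}$, and $\nabla T=0$, we obtain
\begin{align*}
\br{\del+\delbar}{\delta}&=\nabla^*\nabla-\sum_{i,k}e^i\wedge\iota(e_k)R(e_i,e_k)_*+\sum_{i,j,k}T_{ikj}\,e^i\wedge\iota(e_k)\nabla_{e_j},\\
\br{\mu+\mubar}{\delta}&=-\sum_{j,k}(\iota(e_j)\iota(e_k)T)\wedge\iota(e_k)\nabla_{e_j}=-\sum_{i,j,k}T_{kji}\,e^i\wedge\iota(e_k)\nabla_{e_j}.
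\end{align*}
The torsion terms cancel in the sum, because $T_{ikj}=T_{kji}$. On forms we have $\xi_*=-\sum_ie^i\wedge\iota(\xi e_i)$, so the curvature term equals $\sum_s\lambda_s(\xi_s)_*^2$. Thus $\br d\delta=\square$.

The operator $\square$ commutes with parallel endomorphisms, and in particular it preserves bidegree. It therefore equals the component of $\br d\delta$ of bidegree $(0,0)$, which is $\Delta_\del+\Delta_{\delbar}$. It commutes with $d$ because $d^2=0$, and hence with each component of $d$. Being formally self-adjoint, it also commutes with their adjoints.
\end{proof}

%%%%%%%%%%%%
\section{Refined Hodge decomposition}\label{sec:hodge}
%%%%%%%%%%%%

Let $M$ be compact. We define
$$\cH=\ker\Delta_d,\qquad \cK=\ker\square,\qquad \Lambda^{p,q}_{\mubar}=\ker\mubar\cap\ker\mubar^*\cap\Lambda^{p,q}.$$
The space $\cK$ is finite-dimensional because $\square$ is elliptic. By Proposition~\ref{prop:box}, it is the common kernel of $\del,\delbar,\del^*,\delbar^*$, and \emph{it is preserved by every parallel endomorphism of the exterior algebra}. The space $\cH$ does not have this last property in general: it contains $1$, but it contains the fundamental $2$-form only if $M$ is K\"ahler. The bundle $\Lambda^{p,q}_{\mubar}$ is parallel, and its fibre is determined by $\psi$ at a single point.

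\begin{thm}\label{thm:hodge}
Let $(M,g,J)$ be a compact nearly K\"ahler manifold.
\begin{enumerate}
\item[(a)] On $\cK$ we have $d=\mu+\mubar$, $\br{\mu}{\mubar}=0$, and $\Delta_d=2\Delta_\mu=2\Delta_{\mubar}$. Moreover,
$$\cH=\cK\cap\ker\Delta_{\mubar}=\bigoplus_{p,q}\cH^{p,q},\qquad \cH^{p,q}=\cK\cap\Gamma(\Lambda^{p,q}_{\mubar})\cong H^{p,q}(\cK,\mubar).$$
\item[(b)] For any splitting of $\Lambda^{p,q}_{\mubar}$ into parallel subbundles, the components of a harmonic $(p,q)$-form are harmonic. If $U$ runs over the irreducible complex representations of $\Hol$, then
$$\cH^{p,q}\cong\bigoplus_U\mathrm{Hom}_{\Hol}(U,\Lambda^{p,q}_{\mubar})\otimes\ker\square_U.$$
\item[(c)] If $\alpha\in\cK$ is $d$-exact and $\mu\alpha=\mubar\alpha=0$, then $\alpha=\mu\mubar\beta$ for some $\beta\in\cK$.
\end{enumerate}
\end{thm}
\begin{proof}
On $\cK$ we have $d=\mu+\mubar$ and $d^*=\mu^*+\mubar^*$, and these operators preserve $\cK$. Thus $d^2=0$ gives $\br\mu\mubar=0$ on $\cK$, while~\eqref{eq:AKMM} gives $\Delta_d=\Delta_\mu+\Delta_{\mubar}$ and $\Delta_\mu=\Delta_{\mubar}$ there. If $\alpha\in\cH$, then $\square\alpha$ is harmonic, since $\square$ commutes with $\Delta_d$. But $\square\alpha=d\delta\alpha$ is also exact, so it vanishes. Hence $\cH\subseteq\cK$, and $\cH=\cK\cap\ker\Delta_{\mubar}$. The rest of (a) is Hodge theory for the finite-dimensional bigraded complex $(\cK,\mubar)$.

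By (a), $\cH^{p,q}$ is the kernel of the standard Laplacian on $\Lambda^{p,q}_{\mubar}$. This gives (b), since parallel maps intertwine standard Laplacians.

In (c), the form $\alpha$ lies in $\cK\cap\cH^\perp$. On this space $\Delta_\mu=\Delta_{\mubar}$ has an inverse $G$, which commutes with $\mu$, $\mubar$, and their adjoints. We have $\alpha=\mu\mu^*G\alpha$ and $\alpha=\mubar\,\mubar^*G\alpha$. Substituting the second formula into the first and using~\eqref{eq:AKMM} gives $\alpha=-\mu\mubar\mu^*\mubar^*G^2\alpha$.
\end{proof}

The harmonic projection $\pi$ preserves bidegree. So the subspace $H^{p,q}\subseteq H^{p+q}(M,\C)$ corresponding to $\cH^{p,q}$ consists of the classes having a closed representative of type $(p,q)$. In particular it depends only on $J$, and $H^{p,q}\cdot H^{p',q'}\subseteq H^{p+p',q+q'}$.

Cirici--Wilson~\cite{CW} define the Fr\"olicher spectral sequence of an almost complex manifold by means of the filtration $F^p\Omega^k=(\ker\mubar\cap\Omega^{p,k-p})\oplus\bigoplus_{i>p}\Omega^{i,k-i}$. They prove that it degenerates at $E_2$ for nearly K\"ahler $6$-manifolds, and show that it need not degenerate at $E_1$. For compact manifolds we can remove the restriction on the dimension.

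\begin{cor}\label{cor:E2}
The Fr\"olicher spectral sequence of a compact nearly K\"ahler manifold degenerates at $E_2$, and $E_2^{p,q}\cong\cH^{p,q}$.
\end{cor}
\begin{proof}
The summands of $\Omega^\bullet=\cH\oplus(\cK\cap\cH^\perp)\oplus\cK^\perp$ are bigraded, and are preserved by the components of $d$ and $d^*$. Define $S$ to be $0$, $\mubar^*G$, and $\delta\square^{-1}$ on them, respectively. Then $1-\pi=dS+Sd$ by~\eqref{eq:AKMM} and Proposition~\ref{prop:box}. Since $\br{\del^*}{\mubar}=0$, we also have $S(F^p)\subseteq F^{p-1}$.

Recall that $E_2^p=Z_2^p/(Z_1^{p+1}+dZ_1^{p-1})$, where $Z_r^p=F^p\cap d^{-1}F^{p+r}$. For $\alpha\in Z_2^p$, the homotopy formula gives $Sd\alpha\in Z_1^{p+1}$ and $S\alpha\in Z_1^{p-1}$. Hence $\pi$ induces the identity on $E_2$, so $E_2$ is the second page of the filtered direct summand $(\cH,0)$.
\end{proof}

%%%%%%%%%%%%
\section{Vanishing of Hodge numbers}\label{sec:vanishing}
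%%%%%%%%%%%%

We first treat elementary manifolds, separating the cases of irreducible and reducible holonomy.

\subsection{Irreducible holonomy}

The Hermitian form $r_{jk}=\frac12\sum_{s,l}\psi_{jsl}\ol{\psi_{ksl}}$ is parallel, and it is positive definite if $M$ is nondegenerate. (Up to a constant, it is Gray's tensor $\mathrm{Ric}-\mathrm{Ric}^*$. See~\cite[Section 2]{Nagy2}.) Choose the unitary frame so that $r_{jk}=r_j\delta_{jk}$, and set
$$\rho=\sum_jr_j\,\eps_j\iota_j,\qquad \bar\rho=\sum_jr_j\,\bar\eps_j\bar\iota_j,\qquad B_s=\sum_{j,l}\psi_{sjl}\,\eps_j\bar\iota_l.$$

\begin{lemma}\label{lem:squares}
Let $(M,g,J)$ be a nearly K\"ahler manifold. Then
$$\Delta_{\mubar}=\sum_lA_lA_l^*+\sum_sB_s^*B_s+\rho-2\bar\rho.$$
\end{lemma}
\begin{proof}
Let $Q=\sum\psi_{smk}\ol{\psi_{slj}}\,\eps_m\iota_l\bar\eps_j\bar\iota_k$, summed over all indices. The relations $\bar\iota_j\bar\eps_k+\bar\eps_k\bar\iota_j=\delta_{jk}$ give
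$$[A_m^*,A_l]=r_l\delta_{lm}-\sum_{s,j,k}\psi_{smk}\ol{\psi_{slj}}\,\bar\eps_j\bar\iota_k.$$
The operators $A_l$ and $A_m^*$ commute with all $\eps_j$ and $\iota_j$. Hence by~\eqref{eq:frame},
$$\Delta_{\mubar}=\sum_{l,m}\big(\iota_l\eps_mA_lA_m^*+\eps_m\iota_lA_m^*A_l\big)=\sum_lA_lA_l^*+\sum_{l,m}\eps_m\iota_l[A_m^*,A_l]=\sum_lA_lA_l^*+\rho-Q.$$
On the other hand,
$$\sum_sB_s^*B_s=\sum\ol{\psi_{slj}}\psi_{smk}\,\bar\eps_j(\delta_{lm}-\eps_m\iota_l)\bar\iota_k=2\bar\rho-Q.$$
Eliminating $Q$ gives the result.
\end{proof}

\begin{prop}\label{prop:irreducible}
Let $M$ be elementary, with irreducible holonomy on $T^{1,0}M$. If $h^{p,q}\ne0$, then $3|p-q|+|n-p-q|\le n$.
\end{prop}
\begin{proof}
By Schur's lemma all the $r_j$ equal a constant $r>0$. Lemma~\ref{lem:squares} gives $\Delta_{\mubar}\ge r(p-2q)$ on $\Lambda^{p,q}$, so $p\le2q$ by Theorem~\ref{thm:hodge}(a). Conjugation and the Hodge star give $h^{p,q}=h^{q,p}=h^{n-p,n-q}$. Therefore we also have $q\le 2p$, $n-p\le2(n-q)$, and $n-q\le2(n-p)$. Together these four inequalities say that
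$$3|p-q|\le\min(p+q,\,2n-p-q)=n-|n-p-q|.\qedhere$$
\end{proof}

\subsection{Reducible holonomy}

Let $M$ be elementary, with reducible holonomy on $T^{1,0}M$. Its triple is then $\{a,a,b\}$ or $\{a,b,c\}$, where distinct letters denote distinct indices. Fix any index $b$ occurring exactly once. Let $\cV\subset TM$ be the real subbundle with $\cV^{1,0}=V_b$, and let $\cW=\cV^\perp$. We call these bundles vertical and horizontal. The form $T$ is a section of $\cV^*\otimes\Lambda^2\cW^*$. Thus for $v\in\cV$, the skew-symmetric endomorphism $T_v=T(v,\cdot)$ kills $\cV$ and preserves $\cW$.

Since $\cV$ is parallel and $T(\cV,\cV)=0$, it is integrable, and $\nabla$ restricts to the Levi-Civita connection of each leaf. In particular the leaves are K\"ahler. Along a leaf $\Sigma$ we define a metric connection on $TM|_\Sigma=T\Sigma\oplus\cW|_\Sigma$ by
$$D_v=\nabla_v-T_v.$$
The next lemma is a variant of~\cite[Propositions 4.1 and 4.2]{Nagy2}.

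\begin{lemma}\label{lem:leaves}
The connection $D$ is flat on $\cW|_\Sigma$. Each leaf $\Sigma$ is compact and Einstein, with positive scalar curvature and nonnegative curvature operator.
\end{lemma}
\begin{proof}
For vertical $v$ and horizontal $X$, the horizontal part of $[v,X]=\nabla_vX-\nabla_Xv-T(v,X)$ is $D_vX$. So on $\cW$ the connection $D$ is the Bott connection of the foliation, which is flat. Since $\nabla T=0$ and $T(\cV,\cV)=0$, the curvature of $D$ is $R(v,v')+[T_v,T_{v'}]$. Hence $R(v,v')=-[T_v,T_{v'}]$ on $\cW$. As $R(v,v')$ annihilates $T$, for vertical $z$ we get
$$T_{R(v,v')z}=[R(v,v'),T_z]=-[[T_v,T_{v'}],T_z].$$
Give $\mathfrak{so}(\cW)$ the invariant inner product $(A,B)=-\mathrm{tr}(AB)$. Because $T$ has type $(3,0)+(0,3)$, we have $T_{Jv}=T_vJ=-JT_v$. The form $(T_v,T_{v'})$ on $\cV$ is therefore $J$-invariant. It is also parallel and positive definite, so by Schur's lemma it equals $\lambda g(v,v')$ for a constant $\lambda>0$. Thus
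$$\lambda\,g(R(v,v')z',z)=([T_v,T_{v'}],[T_z,T_{z'}]).$$
This shows that the curvature operator of $\Sigma$ is nonnegative. It also shows that the Ricci tensors of the leaves form a parallel $J$-invariant tensor on $\cV$, which must be a constant multiple of $g$. The constant is positive, because $[T_v,T_{Jv}]=2JT_v^2\neq0$ for $v\ne0$. The leaves are complete since $M$ is compact, so they are compact by Myers' theorem.
\end{proof}

\begin{prop}\label{prop:reducible}
Let $M$ be elementary, with reducible holonomy on $T^{1,0}M$. Then $h^{p,q}=0$ for $p\neq q$.
\end{prop}
\begin{proof}
We use a unitary frame adapted to $\bigoplus V_a$. The commuting parallel operators $\sum_{u_j\in V_a}(\eps_j\iota_j-\bar\eps_j\bar\iota_j)$ decompose $\cK$ into joint eigenspaces $\cK_w$, where $w=(w_a)$ is the list of eigenvalues. On $\cK_w$ we have $p-q=\sum_aw_a$. By~\eqref{eq:frame}, $\mubar$ maps $\cK_w$ to $\cK_{w-m}$, where $m_a$ is the multiplicity of $a$ in the triple. Hence $\cH=\bigoplus_w(\cH\cap\cK_w)$ by Theorem~\ref{thm:hodge}(a). We assume that $\cH\cap\cK_w\neq0$ and prove that $w=0$.

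Fix $b$ with $m_b=1$, and let $s$ run over the indices with $u_s\in V_b$. Separating horizontal and vertical $l$ in~\eqref{eq:frame} gives
$$\mubar=\mubar_0+\mubar_1,\qquad \mubar_0=-\sum_s\bar\eps_sB_s^*,\qquad \mubar_1=\sum_sA_s\iota_s.$$
Both terms are parallel. The first preserves the horizontal degree of a form, and the second raises it by two. For $t\neq0$, multiplication by $t^k$ in horizontal degree $k$ is a parallel automorphism. It preserves each $\cK_w$ and conjugates $\mubar$ to $\mubar_0+t^2\mubar_1$. So the finite-dimensional complex
$$\cK_{w+m}\longrightarrow\cK_w\longrightarrow\cK_{w-m}$$
with differential $\mubar_0+t^2\mubar_1$ has nonzero middle cohomology for all $t\ne0$. Ranks cannot increase in the limit, so the same holds for $t=0$. We obtain a nonzero $\alpha\in\cK_w$ with
\begin{equation}\label{eq:mu0}
\mubar_0\alpha=\mubar_0^*\alpha=0.
\end{equation}

The parallel operator $C=\sum_s\bar\eps_s\bar\iota_s$ preserves $\cK$. Therefore $\alpha$ is also killed by
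\begin{equation}\label{eq:vertical}
[C,\delbar]=\sum_s\bar\eps_s\nabla_{\bar u_s}\qquad\text{and}\qquad[C,\delbar^*]=\sum_s\bar\iota_s\nabla_{u_s}.
\end{equation}
Along a leaf $\Sigma$, regard $\alpha$ as a form on $\Sigma$ with values in $\Lambda^\bullet\cW^*_\C$, writing vertical factors on the left. By Lemma~\ref{lem:leaves}, $D$ makes this coefficient bundle flat and unitary. On forms we have
\begin{equation}\label{eq:D}
D_{u_s}=\nabla_{u_s}+B_s,\qquad D_{\bar u_s}=\nabla_{\bar u_s}-B_s^*.
\end{equation}
So the Dolbeault operator of $\Sigma$ with these coefficients, and its adjoint, are
$$\sum_s\bar\eps_sD_{\bar u_s}=[C,\delbar]+\mubar_0,\qquad -\sum_s\bar\iota_sD_{u_s}=-[C,\delbar^*]+\mubar_0^*.$$
Both kill $\alpha$, by~\eqref{eq:mu0} and~\eqref{eq:vertical}. The K\"ahler identities with flat unitary coefficients imply that $\alpha$ is harmonic for the twisted de Rham Laplacian of $\Sigma$. This Laplacian is $D^*D$ plus the usual Weitzenb\"ock term of $\Sigma$, which is nonnegative when the curvature operator is nonnegative~\cite{GM}. Since $\Sigma$ is compact, $D\alpha=0$ along every leaf.

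In particular $\alpha$ is killed by $\sum_sR^D(u_s,\bar u_s)$, where $R^D$ is the curvature of $D$. By Lemma~\ref{lem:leaves}, this endomorphism is zero on $\cW$ and is a nonzero multiple of $iJ$ on $\cV$. It follows that $w_b=0$. If the triple has three distinct indices, then this argument applies to each of them, and $w=0$.

If the triple is $\{a,a,b\}$, then $\cW^{1,0}=V_a$, and $r_j$ takes a single value $r>0$ on $V_a$. Since $\nabla$ preserves $p-q$ while $B_s$ raises it by two, $D\alpha=0$ and~\eqref{eq:D} give $B_s\alpha=B_s^*\alpha=0$. For horizontal $j,k$ we have $\sum_{s,l}\psi_{sjl}\ol{\psi_{skl}}=r_{jk}$, with $s$ vertical as before. Hence
$$0=\sum_s[B_s,B_s^*]\alpha=r\sum_{u_j\in V_a}(\eps_j\iota_j-\bar\eps_j\bar\iota_j)\alpha=r\,w_a\,\alpha,$$
and again $w=0$.
\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:vanishing}
Let $(M^{2n},g,J)$ be a compact nearly K\"ahler manifold of nullity $\nu$.
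\begin{enumerate}
\item[(a)] If $3|p-q|+|n-p-q|>n+2\nu$, then $h^{p,q}=0$.
\item[(b)] If $M$ is locally irreducible and not K\"ahler, and the restricted holonomy group of $\nabla$ is reducible on $T^{1,0}M$, then $h^{p,q}=0$ for all $p\ne q$.
\item[(c)] If $M$ is the twistor space of a positive quaternionic-K\"ahler manifold, with its canonical nearly K\"ahler structure, then $h^{p,q}=0$ for all $p\neq q$.
\end{enumerate}
\end{thm}
\begin{proof}
The function $f(n,p,q)=3|p-q|+|n-p-q|$ is subadditive in $(n,p,q)$. Write the universal cover as $M_0\times N$, as in Proposition~\ref{prop:cover}. Since $N$ is a product of elementary manifolds, Propositions~\ref{prop:irreducible} and~\ref{prop:reducible} and the K\"unneth formula for harmonic forms give
\begin{equation}\label{eq:N}
h^{p',q'}(N)\ne0\quad\Longrightarrow\quad f(n-\nu,p',q')\le n-\nu.
\end{equation}
The factor $M_0$ may be noncompact, so we need a further argument to pass to $M$. Let $P$ be the parallel operator on $M$ that counts the degree of a form in the directions of $(\ker T)^\perp$. We have $[P,\mubar]=\mubar$ and $[P,\mubar^*]=-\mubar^*$, so $P$ preserves $\cH$ by Theorem~\ref{thm:hodge}(a). Thus $[P,d]$ and $-[P,d^*]$ vanish on $\cH$. On $M_0\times N$ these two operators are the exterior derivative and the codifferential along $N$. The lift of a harmonic form is therefore a finite sum $\sum\beta_i\wedge\gamma_i$, where the $\beta_i$ are forms on $M_0$ and the $\gamma_i$ are harmonic forms on $N$ of pure type.

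If $h^{p,q}(M)\ne0$, it follows that $(p,q)=(p_0+p',q_0+q')$ with $0\le p_0,q_0\le\nu$ and $h^{p',q'}(N)\ne0$. Since $|p_0-q_0|+|\nu-p_0-q_0|\le\nu$, we have $f(\nu,p_0,q_0)\le3\nu$. Adding this to~\eqref{eq:N} proves (a).

In (b), the universal cover is $N$ and is elementary. Harmonic forms pull back injectively to harmonic forms, so Proposition~\ref{prop:reducible} applies.

In (c), the vertical and horizontal distributions of the twistor fibration are parallel, and locally $\psi=\theta\wedge\kappa$, where $\theta$ spans the vertical $(1,0)$-forms and $\kappa$ is a nondegenerate horizontal $(2,0)$-form. (See~\cite{Alexandrov,Nagy1}.) So $\nu=0$. On the universal cover the vertical line is one of the $V_a$, and its index belongs to every triple. By Lemma~\ref{lem:triples} there is only one triple, and Proposition~\ref{prop:reducible} applies again.
\end{proof}

\begin{rmk}
Part (c) implies that the odd Betti numbers of these twistor spaces vanish. This consequence is due to Salamon~\cite[Theorem 6.6]{Salamon}, who worked with the integrable complex structure and used vanishing theorems for holomorphic line bundles. The argument above is a nearly K\"ahler proof of the kind sought in~\cite[Section 6]{AKMM}, and it includes the middle degree. It is not pointwise, since the differential equations coming from~\eqref{eq:vertical} are used along the fibres.
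\end{rmk}

%%%%%%%%%%%%
\section{The remaining Hodge numbers}\label{sec:numbers}
%%%%%%%%%%%%

We write $h_M(x,y)=\sum h^{p,q}x^py^q$ for the Hodge polynomial.

Let $G$ be a compact simply connected Lie group with an automorphism $\sigma$ of order three, and let $K$ be its fixed group, which is connected. Let $\zeta=e^{2\pi i/3}$, and let $\mathfrak g_\C=\mathfrak k_\C\oplus\mathfrak m_+\oplus\mathfrak m_-$ be the decomposition into eigenspaces for $1,\zeta,\zeta^{-1}$. The $3$-symmetric space $G/K$ is nearly K\"ahler for the metric given by the Killing form and the almost complex structure with $T^{1,0}=\mathfrak m_+$. Decomposing $\mathfrak g$ into minimal $\sigma$-invariant ideals writes $G/K$ as a product of spaces of the following kinds~\cite{WG}:
\begin{itemize}
\item $G$ is simple and $\sigma$ is inner;
\item $G=L\times L\times L$ with $L$ simple, $\sigma$ permutes the factors, and $K=L$ is the diagonal;
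\item $G=\mathrm{Spin}(8)$, $\sigma$ is outer, and $K$ is $\mathrm G_2$ or $\mathrm{PSU}(3)$.
\end{itemize}
The cohomology algebras of such spaces are known (see~\cite{GHV,KT}). Our task is to find the bidegrees of the generators.

\begin{prop}\label{prop:homogeneous}
If $\sigma$ is inner, then $h^{p,q}(G/K)=0$ for $p\neq q$. If $d_1,\dots,d_\ell$ are the degrees of the basic invariant polynomials of $L$, then
\begin{align}
h_{L^3/L}&=\prod_{i=1}^\ell(1+x^{d_i}y^{d_i-1})(1+x^{d_i-1}y^{d_i}).\label{eq:LO}
\end{align}
In the two remaining cases,
\begin{align}
h_{\mathrm{Spin}(8)/\mathrm G_2}&=(1+x^4y^3)(1+x^3y^4),\label{eq:G2}\\
h_{\mathrm{Spin}(8)/\mathrm{PSU}(3)}&=(1+x^3y^3)(1+x^4y^3)(1+x^3y^4).\label{eq:PSU}
\end{align}
\end{prop}
\begin{proof}
Let $I(G)$ and $I(K)$ be the algebras of complex invariant polynomials. Choose homogeneous free generators $P_i$ of $I(G)$ that are eigenvectors of $\sigma$. If $\sigma$ is inner, then all the eigenvalues are $1$. For $L^3$, each basic invariant of $L$ gives three generators, with eigenvalues $1,\zeta,\zeta^{-1}$. For $\mathrm{Spin}(8)$, the generators of degrees $2$ and $6$ are fixed, and the two of degree $4$ have eigenvalues $\zeta^{\pm1}$. In each case the number of fixed generators is the rank of $K$. The other generators, say $P_1,\dots,P_k$, vanish on $\mathfrak k$. Since $I(K)$ is a finite module over $I(G)$, the restrictions of the fixed generators form a regular sequence in $I(K)$. Let $\mathcal C$ be the quotient of $I(K)$ by them.

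Cartan's theorem~\cite{GHV} identifies $H^\bullet(G/K,\C)$, as an algebra over $I(K)$, with the cohomology of the Koszul complex $I(K)\otimes\Lambda(y_i)$, where $dy_i=P_i|_{\mathfrak k}$. Here $I(K)$ acts by the Chern--Weil map of $G\to G/K$. Hence
\begin{equation}\label{eq:cartan}
H^\bullet(G/K,\C)\cong\mathcal C\otimes\Lambda(y_1,\dots,y_k).
\end{equation}

Decompose the Maurer--Cartan form of $G$ as $\vartheta=\vartheta_0+\vartheta_++\vartheta_-$. For $(a,b)\in\R^2$, the curvature $\Phi=d\eta+\frac12[\eta,\eta]$ of $\eta=\vartheta_0+a\vartheta_++b\vartheta_-$ is
\begin{equation}\label{eq:Phi}
\Phi=(ab-1)[\vartheta_+,\vartheta_-]+\tfrac12(a^2-b)[\vartheta_+,\vartheta_+]+\tfrac12(b^2-a)[\vartheta_-,\vartheta_-].
\end{equation}
The three terms have types $(1,1)$, $(2,0)$, and $(0,2)$. In particular the principal connection $\vartheta_0$ has curvature of type $(1,1)$, so an element of $\mathcal C$ of polynomial degree $j$ lies in $H^{j,j}$.

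Let $P$ be one of $P_1,\dots,P_k$, with degree $m$ and $P\circ\sigma=\zeta^{\pm1}P$. For a path from $(0,0)$ to $(1,1)$ in the $(a,b)$-plane, the Chern--Simons form
$$\tau=m\int_0^1P(\dot\eta,\Phi,\dots,\Phi)\,dt$$
descends to $G/K$. It is closed, because $\Phi$ is $\mathfrak k_\C$-valued at $(0,0)$ and zero at $(1,1)$. By the usual homotopy formula for transgression forms, its class $z_P$ does not depend on the path. By~\eqref{eq:Phi}, the components of $\tau$ have $p\le m$ for the path $b=a^2$, and $q\le m$ for the path $a=b^2$. Since harmonic projection preserves bidegree, $z_P\in H^{m,m-1}\oplus H^{m-1,m}$. Next, every term of type $(p,q)$ in $\dot\eta$ or $\Phi$ takes values in the $\zeta^{p-q}$-eigenspace of $\sigma$. So all components of $\tau$ have $p-q\equiv\pm1\pmod 3$. Thus $z_P\in H^{m,m-1}$ for the eigenvalue $\zeta$, and $z_P\in H^{m-1,m}$ for the eigenvalue $\zeta^{-1}$.

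After pulling back to $G$, we may precede the path by the segment $\eta=t\vartheta_0$, which contributes nothing because $P|_{\mathfrak k}=0$. We may then deform the whole path to $\eta=t\vartheta$. So $z_P$ pulls back to a nonzero multiple of the class of $P(\vartheta,[\vartheta,\vartheta],\dots,[\vartheta,\vartheta])$, which is the generator of the exterior algebra $H^\bullet(G,\C)$ associated with $P$. The $2^k$ square-free monomials in the $z_{P_i}$ therefore have linearly independent pullbacks, whereas elements of $\mathcal C$ of positive degree pull back to zero. By~\eqref{eq:cartan}, these monomials are a basis of $H^\bullet(G/K,\C)$ modulo the ideal generated by such elements. They are thus a basis of $H^\bullet(G/K,\C)$ as a free $\mathcal C$-module.

It remains to find the Hilbert series of $\mathcal C$ in the outer cases. It is $1$ for $K=L$ and $K=\mathrm G_2$, where the fixed generators have the same degrees as the generators of $I(K)$. For $K=\mathrm{PSU}(3)$ it is $(1-t^2)(1-t^6)/\big((1-t^2)(1-t^3)\big)=1+t^3$.
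\end{proof}

\begin{rmk}
The invariant forms on $G/K$, with differential $\mubar$, are the relative cochains of a twisted current algebra truncated at order three. The generators found above parallel those in the strong Macdonald theorems of Fishel--Grojnowski--Teleman~\cite{FGT} and Slofstra~\cite{Slofstra}, which we have not used.
\end{rmk}

\begin{thm}\label{thm:list}
Let $(M,g,J)$ be a compact simply connected nearly K\"ahler manifold. Then $(M,J)$ is the product of a K\"ahler manifold $M_0$ and nondegenerate nearly K\"ahler manifolds $N_a$, with $h_M=h_{M_0}\prod_ah_{N_a}$, such that for each $a$ one of the following holds:
\begin{enumerate}
\item[(a)] $h_{N_a}=\sum_pb_{2p}(N_a)\,(xy)^p$;
\item[(b)] $\dim N_a=6$ and $h_{N_a}=\sum_pb_{2p}(N_a)\,(xy)^p+\frac12b_3(N_a)\,(x^2y+xy^2)$;
\item[(c)] $N_a$ is $L^3/L$, $\mathrm{Spin}(8)/\mathrm G_2$, or $\mathrm{Spin}(8)/\mathrm{PSU}(3)$, and $h_{N_a}$ is given by~\eqref{eq:LO},~\eqref{eq:G2}, or~\eqref{eq:PSU}.
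\end{enumerate}
\end{thm}
\begin{proof}
By~\cite[Theorem 1.1]{Nagy2}, the factor $N$ in Proposition~\ref{prop:cover} is a product of $6$-manifolds, twistor spaces over positive quaternionic-K\"ahler manifolds, and homogeneous nearly K\"ahler manifolds. By~\cite[Theorem 2]{Butruille}, the last are $3$-symmetric spaces with their canonical almost complex structures. The Hodge numbers depend only on $J$. So the three classes are covered by Theorem~\ref{thm:vanishing}(a), Theorem~\ref{thm:vanishing}(c), and Proposition~\ref{prop:homogeneous}, respectively.
\end{proof}

Equality in~\eqref{eq:main} is attained for every possible pair $(n,\nu)$: take $(p,q)=(\nu,0)$ on the product of a flat torus and a nondegenerate manifold. When $\nu=0$ we can decide every bidegree.

\begin{thm}\label{thm:sharp}
Let $n\geq1$ and $0\le p,q\le n$, and put $e=n-3|p-q|$. There is a compact nondegenerate nearly K\"ahler $2n$-manifold with $h^{p,q}\neq0$ if and only if one of the following holds:
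\begin{enumerate}
\item[(a)] $|n-p-q|\le e$ and $e\notin\{1,2,4\}$;
\item[(b)] $p+q=n\ge7$ and $e\in\{2,4\}$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $k=p-q\ge0$. We first give examples. By~\eqref{eq:LO}, the manifold $Y=\mathrm{SU}(2)^3/\mathrm{SU}(2)=S^3\times S^3$ has $h^{2,1}=1$. In case (a) we have $(p,q)=(2k+j,k+j)$ with $0\le j\le e$. Let $Z$ be a point if $e=0$, the twistor space $\mathbb{CP}^e$ if $e$ is odd, and $\mathbb{CP}^3\times\mathbb{CP}^{e-3}$ if $e\geq6$ is even. Then $h^{j,j}(Z)=b_{2j}(Z)\ne0$ by Theorem~\ref{thm:vanishing}(c), so $Y^k\times Z$ is an example. In case (b) with $e=2$ we have $k\ge2$, and we take $Y^{k-2}\times\mathrm{SU}(3)^3/\mathrm{SU}(3)$, whose last factor has $h^{5,3}=1$. If $e=4$ then $k\ge1$, and we take $Y^{k-1}\times\mathrm{Spin}(8)/\mathrm G_2$, whose last factor has $h^{4,3}=1$.

Conversely, suppose that $h^{p,q}(M)\ne0$. By Theorem~\ref{thm:vanishing}(a) we need only consider $e\in\{1,2,4\}$. The universal cover is compact, so we may assume that $M=\prod N_a$ as in Theorem~\ref{thm:list}. Then $(n,p,q)=\sum(n_a,p_a,q_a)$, where $\dim N_a=2n_a$ and $h^{p_a,q_a}(N_a)\ne0$. Put $e_a=n_a-3|p_a-q_a|\geq0$. We claim that
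\begin{equation}\label{eq:claim}
e_a\neq1,\qquad e_a\in\{0,2,4\}\Rightarrow p_a+q_a=n_a,\qquad e_a\in\{2,4\}\Rightarrow n_a\ge7.
\end{equation}
If $p_a=q_a$, then $e_a=n_a\notin\{0,1,2,4\}$, because every $3$-form on $\C$, $\C^2$, or $\C^4$ has a kernel. Now let $p_a\ne q_a$. In dimension six we have $e_a=0$ and $p_a+q_a=3$. In~\eqref{eq:G2} we have $e_a=4$ and $p_a+q_a=n_a=7$, and in~\eqref{eq:PSU} we have $e_a=7$. In~\eqref{eq:LO} we have $n_a=\dim L=\sum(2d_i-1)$ and $|p_a-q_a|\le\ell$, with equality only if $p_a+q_a=n_a$. The number $\dim L-3\ell$ equals $0$, $2$, and $4$ for $\mathrm{SU}(2)$, $\mathrm{SU}(3)$, and $\mathrm{Sp}(2)$, and is at least $6$ for the other simple groups. So $e_a\le4$ forces $|p_a-q_a|=\ell$ and $(n_a,e_a)\in\{(3,0),(8,2),(10,4)\}$. This proves~\eqref{eq:claim}.

The difference $e-\sum e_a=3\big(\sum|p_a-q_a|-|p-q|\big)$ is a nonnegative multiple of $6$, so $e=\sum e_a$. Since no $e_a$ equals $1$, we get $e\in\{2,4\}$ and $e_a\in\{0,2,4\}$ for all $a$. Now~\eqref{eq:claim} gives $p+q=n\ge7$.
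\end{proof}

%%%%%%%%%%%%
\section{Summary and discussion}\label{sec:conclusion}
%%%%%%%%%%%%

On a compact nearly K\"ahler manifold, two familiar roles of the harmonic forms are played by different spaces. The space $\cH$ represents the cohomology, while the larger space $\cK$ carries the action of the parallel endomorphisms. One recovers $\cH$ from $\cK$ by the algebraic operator $\mubar$. When the holonomy is irreducible, a pointwise estimate for $\Delta_{\mubar}$ gives $p\le2q$, and this replaces the use of the $\mathrm{SU}(3)$ structure in~\cite{Verbitsky}. When it is reducible, the extra parallel endomorphisms give differential equations along a K\"ahler foliation, and these force $p=q$.

The shape of the resulting Hodge diamond is not the one that dimension six might suggest. The nonzero Hodge numbers need not lie on the lines $p=q$ and $p+q=n$, even for irreducible manifolds: by~\eqref{eq:LO}, every $L^3/L$ has $h^{2,1}=1$. The statement that holds in all dimensions is~\eqref{eq:main}.

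We close with two questions that our arguments do not settle.
\begin{itemize}
\item A proof of formality independent of the classification is asked for in~\cite{AKMM}. Theorem~\ref{thm:hodge}(c) is an analogue of the $\del\delbar$-lemma on the subcomplex $\cK$, which computes the cohomology. However, $\cK$ need not be closed under the wedge product. Can the lemma be extended to a quasi-isomorphic subalgebra?
\item The proof that $\square=\br{d}{\delta}$ uses only that the torsion is parallel and skew-symmetric. For which other such geometries do the harmonic forms decompose under the holonomy group? For closed torsion and twisted cohomology, a decomposition of this kind is due to Cavalcanti~\cite{Cavalcanti}.
\end{itemize}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{AKMM}

\bibitem[AKMM]{AKMM} M. Albanese, S. Karigiannis, L. Mart\'in-Merch\'an, and A. Milivojevi\'c, \emph{Hodge theoretic results for nearly K\"ahler manifolds in all dimensions}, arXiv:2509.06664.

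\bibitem[Al]{Alexandrov} B. Alexandrov, \emph{$Sp(n)U(1)$-connections with parallel totally skew-symmetric torsion}, J. Geom. Phys. 57 (2006), 323--337.

\bibitem[Bu]{Butruille} J.-B. Butruille, \emph{Homogeneous nearly K\"ahler manifolds}, in: Handbook of pseudo-Riemannian geometry and supersymmetry, EMS, 2010; arXiv:math/0612655.

\bibitem[Ca]{Cavalcanti} G. R. Cavalcanti, \emph{Hodge theory and deformations of SKT manifolds}, arXiv:1203.0493.

\bibitem[Ch]{Chern} S.-S. Chern, \emph{On a generalization of K\"ahler geometry}, in: Algebraic geometry and topology, Princeton University Press, 1957.

\bibitem[CW]{CW} J. Cirici and S. O. Wilson, \emph{Dolbeault cohomology for almost complex manifolds}, Adv. Math. 391 (2021); arXiv:1809.01416.

\bibitem[CMS]{CMS} R. Cleyton, A. Moroianu, and U. Semmelmann, \emph{Metric connections with parallel skew-symmetric torsion}, Adv. Math. 378 (2021); arXiv:1807.00191.

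\bibitem[FGT]{FGT} S. Fishel, I. Grojnowski, and C. Teleman, \emph{The strong Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. 168 (2008); arXiv:math/0411355.

\bibitem[GM]{GM} S. Gallot and D. Meyer, \emph{Op\'erateur de courbure et laplacien des formes diff\'erentielles d'une vari\'et\'e riemannienne}, J. Math. Pures Appl. 54 (1975), 259--284.

\bibitem[GHV]{GHV} W. Greub, S. Halperin, and R. Vanstone, \emph{Connections, curvature, and cohomology}, Vol. III, Academic Press, 1976.

\bibitem[KT]{KT} D. Kotschick and S. Terzi\'c, \emph{On formality of generalised symmetric spaces}, Math. Proc. Cambridge Philos. Soc. 134 (2003); arXiv:math/0106135.

\bibitem[MS]{MS} A. Moroianu and U. Semmelmann, \emph{The Hermitian Laplace operator on nearly K\"ahler manifolds}, Comm. Math. Phys. 294 (2010); arXiv:0810.0164.

\bibitem[Na1]{Nagy1} P.-A. Nagy, \emph{On nearly-K\"ahler geometry}, Ann. Global Anal. Geom. 22 (2002); arXiv:math/0110065.

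\bibitem[Na2]{Nagy2} P.-A. Nagy, \emph{Nearly K\"ahler geometry and Riemannian foliations}, Asian J. Math. 6 (2002); arXiv:math/0203038.

\bibitem[Sa]{Salamon} S. Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. 67 (1982), 143--171.

\bibitem[SW]{SW} U. Semmelmann and G. Weingart, \emph{The standard Laplace operator}, Manuscripta Math. 158 (2019); arXiv:1708.04775.

\bibitem[Sl]{Slofstra} W. Slofstra, \emph{Twisted strong Macdonald theorems and adjoint orbits}, arXiv:1105.2971.

\bibitem[Ve]{Verbitsky} M. Verbitsky, \emph{Hodge theory on nearly K\"ahler manifolds}, Geom. Topol. 15 (2011); arXiv:math/0510618.

\bibitem[WG]{WG} J. A. Wolf and A. Gray, \emph{Homogeneous spaces defined by Lie group automorphisms I, II}, J. Differential Geom. 2 (1968), 77--114 and 115--159.

\end{thebibliography}

\end{document}
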